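\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rea}{\mathbf{R}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\heis}{\mathbf{H}}
\newcommand{\dheis}{d_{\heis}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\hmeas}{\mathcal{H}}
\newcommand{\intd}[1]{\,\mathrm{d}#1}
\newcommand{\cball}[2]{\overline{B}(#1,#2)}
\newcommand{\crect}[2]{\overline{R}(#1,#2)}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\E}{\mathbf{E}}

\begin{document}

\title[Limsup sets in the Heisenberg group: a short proof]{A short proof of the
dimension formula for limsup sets of rectangles in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of Ekstr\"om, J\"arvenp\"a\"a and J\"arvenp\"a\"a for the Hausdorff
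dimension of a random limsup set of rectangles in the Heisenberg group is given
a short, self-contained proof. The lower bound comes from a first moment
estimate for one quadratic functional.
\end{abstract}

\maketitle

\section{Introduction}

A point belongs to $\limsup_n A_n$ when it lies in $A_n$ for infinitely many
$n$. If the sets $A_n$ are placed independently and uniformly at random, the
Hausdorff dimension of this set is often the critical exponent of a series
built from their sizes. Results of this kind are known for arcs on the circle
\cite{FanWu}, for affine images of a set in the torus \cite{JJKLS} and for
rectangles in products of regular spaces \cite{EJJS}. General shapes were
treated by energy methods in \cite{Persson,FJJS}.

Ekstr\"om, J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite{EJJ} found the formula for
rectangles in the first Heisenberg group. Their proof has a probabilistic part,
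valid in regular unimodular groups, and a geometric part, in which the
Hausdorff content and the capacity of a rectangle are computed. Three later
works are close to our subject.
\begin{itemize}
\item[-]
Eriksson-Bique \cite{EB} gave another approach to the probabilistic part, in
greater generality. He derives it from a mass transference principle, which
rests on a content bound for limsup sets of balls. To apply it to rectangles,
one still needs the geometric part.
\item[-]
Myllyoja \cite{Myllyoja} treated other rectangles and higher Heisenberg groups,
quoting the probabilistic part from \cite{EJJ}.
\item[-]
Ekstr\"om \cite{Ekstrom} gave a short proof for balls in the unit cube, based
on a product decomposition of the symbolic space.
\end{itemize}

In this paper both parts are replaced by short direct arguments. The
probabilistic part needs no weak limits of measures, no smoothing, no reduction
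to sets of vanishing diameter and no mass transference. The geometric part
consists of two volume estimates. Beyond the basic properties of the Heisenberg
metric, only textbook measure theory is used.

We follow the notation of \cite{EJJ}. Points of the \emph{Heisenberg group}
$\heis=\rea^3$ are written $p=(x,y,z)$ and $p'=(x',y',z')$. The product, the
norm and the left-invariant metric are
\begin{gather*}
pp'=(x+x',\,y+y',\,z+z'+2(xy'-yx')),\\
\|p\|=\big((x^2+y^2)^2+z^2\big)^{1/4},\qquad \dheis(p,p')=\|p^{-1}p'\|.
\end{gather*}
Translations are affine maps of determinant one and $p^{-1}=-p$, so the Lebesgue
measure $\lambda$ is preserved by translations and by inversion. The measure of
the closed ball $\cball pa$ is a constant multiple of $a^4$, and
$\dimh\heis=4$. For a set $A$ of positive finite measure, put
$\lambda_A=\lambda(A)^{-1}\lambda|_A$.

A pair $r=(r_1,r_2)$ of positive numbers determines the \emph{rectangles}
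\[
\crect 0r=\{(x,y,z);\ x^2+y^2\le r_1^2,\ |z|\le r_2^2\},
\qquad \crect pr=p\,\crect 0r,
\]
and the \emph{directed singular value function}
\[
\Phi^t(r)=
\begin{cases}
r_2^t & \text{if } r_1\le r_2 \text{ and } t\in[0,2],\\
r_1^{t-2}r_2^2 & \text{if } r_1\le r_2 \text{ and } t\in[2,4],\\
r_1^t & \text{if } r_1\ge r_2 \text{ and } t\in[0,3],\\
r_1^{6-t}r_2^{2(t-3)} & \text{if } r_1\ge r_2 \text{ and } t\in[3,4].
\end{cases}
\]
Fix a non-empty bounded open set $W\subset\heis$, and equip $\Omega=\heis^\nat$
with the probability measure $\prob=\lambda_W^\nat$. For a sequence
$\underline r=(r^{(n)})$ of pairs of positive numbers and $\omega\in\Omega$,
write
\[
E_{\underline r}(\omega)=\limsup_n\crect{\omega_n}{r^{(n)}}.
\]
The result to be proved is \cite[Theorem 1.1]{EJJ}.

\begin{theorem}\label{mainthm}
If $\underline r$ is bounded, then for $\prob$-almost every $\omega$,
\[
\dimh E_{\underline r}(\omega)=
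\inf\Big\{t\in[0,4];\ \sum_n\Phi^t(r^{(n)})<\infty\Big\}\wedge 4.
\]
\end{theorem}

The \emph{Hausdorff content} $\hmeas^s_\infty(A)$ is the infimum of
$\sum_i|U_i|^s$ over countable covers $\{U_i\}$ of $A$, where $|U|$ is the
diameter of $U$. It vanishes exactly when the Hausdorff measure $\hmeas^s(A)$
does. The \emph{$s$-energy} of a measure $\mu$ is
\[
I_s(\mu)=\iint\dheis(p,q)^{-s}\intd{\mu(p)}\intd{\mu(q)}.
\]
Rather than estimating the energy of a whole rectangle, we use the box
\[
Q(r)=[r_1/4,\,r_1/2]\times[r_1/4,\,r_1/2]\times[0,r_2^2]\ \subset\ \crect 0r.
\]
It stays away from the vertical axis, so a single estimate serves for all of
its points. The geometric input, proved in Section~\ref{geometrysection}, is
the following.

\begin{proposition}\label{phiestimate}
Let\/ $0<s<t\le4$. With constants that do not depend on $r$,
\begin{enumerate}[label=\roman*)]
\item $\hmeas^t_\infty(\crect 0r)\lesssim\Phi^t(r)$,
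\item $I_s(\lambda_{Q(r)})\lesssim\Phi^t(r)^{-1}$, provided that\/ $|Q(r)|\le1$.
\end{enumerate}
\end{proposition}

Part i) gives the upper bound in Theorem~\ref{mainthm}. For the lower bound,
part ii) is combined with the next theorem. It is a special case of what is
known from \cite[Theorem 1.3]{EJJ} when the sets are boxes, and the point here
is its proof.

\begin{theorem}\label{auxthm}
Let $s>0$ and $\delta>0$, and suppose that\/ $\cball w{2\delta}\subset W$. Let
$Q_1,Q_2,\ldots$ be compact subsets of\/ $\cball0\delta$ of positive measure. If
the numbers $c_n=I_s(\lambda_{Q_n})^{-1}$ are positive and\/
$\sum_nc_n=\infty$, then almost surely
\[
\hmeas^s_\infty\Big(\limsup_n\omega_nQ_n\Big)>0.
\]
\end{theorem}

For a bounded, compactly supported Borel function $F\ge0$, write
$I_s(F)=I_s(F\intd\lambda)$ and
\[
J(F)=2\int F\intd\lambda-I_s(F).
\]
Up to sign, this is the Gauss functional of classical potential theory (see
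\cite{Landkof}). It is linked to Hausdorff content by a form of the energy
method, proved in Section~\ref{lemmasection}.

\begin{lemma}\label{mainlemma}
Let $s>0$ and let $K_1\supset K_2\supset\cdots$ be compact subsets of\/ $\heis$.
If $F_m\ge0$ is a bounded Borel function vanishing outside $K_m$, then
\[
\hmeas^s_\infty\Big(\bigcap_mK_m\Big)\ge\limsup_{m\to\infty}J(F_m).
\]
\end{lemma}

To prove Theorem~\ref{auxthm}, we take a function that almost maximises $J$ and
multiply it by independent random densities, each carried by a long block of
the sets $\omega_nQ_n$. The mean of $J$ hardly drops. As $J$ cannot exceed its
supremum, it stays close to the supremum with high probability.

Several ingredients are borrowed. Products of block densities, the weights
$c_n$ and the separation of the diagonal terms of the energy all appear in
\cite{EJJ}, which builds on \cite{Persson,FJJS}. Products of independent
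functions of mean one are the martingales of Kahane \cite{Kahane}. Kleptsyn and
Quintino \cite{KQ,Quintino} redistribute a nearly extremal density in order to
prove that limsup sets of intervals have full logarithmic capacity. The volume
argument for Proposition~\ref{phiestimate}~i) is the one that Myllyoja
\cite{Myllyoja} uses for his rectangles. The simplification comes from the box
$Q(r)$, and from fixing the blocks in advance and following only the mean of
$J$ along the product.

\subsection*{Notation and conventions}
We write $u\lesssim v$ if $u\le Cv$ for a constant $C$ depending at most on $s$
and $t$. The indicator function of $A$ is $\chi_A$, the minimum of $u$ and $v$
is $u\wedge v$, and $\inf\emptyset=\infty$. The random functions below are
jointly Borel in $(\omega,p)$ and non-negative, so expectations and integrals
may be interchanged.

\section{Proof of Lemma~\ref{mainlemma}}\label{lemmasection}

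The sets of a cover can be enlarged to open sets at an arbitrarily small cost.
It is therefore enough to consider a countable cover $\{U_i\}$ of
$\bigcap_mK_m$ by non-empty bounded open sets. By compactness, $\{U_i\}$ covers
$K_m$ for all large $m$. For such $m$, let $u_i$ be the integral of $F_m$ over
$C_i=U_i\setminus\bigcup_{j<i}U_j$. The sets $C_i\times C_i$ are disjoint, and
$\dheis\le|U_i|$ on $C_i\times C_i$. Hence
\[
J(F_m)\le\sum_i\big(2u_i-|U_i|^{-s}u_i^2\big)\le\sum_i|U_i|^s,
\]
because $2u-u^2/v\le v$ for $v>0$. Now let $m\to\infty$ and take the infimum
over covers. \qed

\section{Proof of Theorem~\ref{auxthm}}

Let $B=\cball w\delta$, and let $\mathcal F$ be the family of bounded
non-negative Borel functions that vanish outside $B$. For a finite non-empty
set $A\subset\nat$, define the number $S_A$ and the random function $f_A$ by
\[
S_A=\sum_{k\in A}c_k,\qquad
f_A=\frac1{S_A}\sum_{k\in A}c_kX_k,\qquad\text{where}\quad
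X_k=\frac{\lambda(W)}{\lambda(Q_k)}\,\chi_{\omega_kQ_k}.
\]

\begin{lemma}\label{steplemma}
For every $F\in\mathcal F$,
\[
\E J(Ff_A)\ge J(F)-\frac{\lambda(W)^2\sup F^2}{S_A}.
\]
\end{lemma}

\begin{proof}
Let $p\in B$. Then $p\in\omega_kQ_k$ if and only if $\omega_k\in pQ_k^{-1}$.
The set $pQ_k^{-1}$ has measure $\lambda(Q_k)$ and lies in
$\cball w{2\delta}\subset W$, so $\E X_k(p)=1$. It follows that
$\E\int Ff_A\intd\lambda=\int F\intd\lambda$. Since the $X_k$ are independent,
it also follows that for $p,q\in B$,
\[
\E\big(f_A(p)f_A(q)\big)\le
1+\frac1{S_A^2}\sum_{k\in A}c_k^2\E\big(X_k(p)X_k(q)\big).
\]
Multiply by $\dheis(p,q)^{-s}F(p)F(q)$ and integrate. By left invariance,
$I_s(X_k)=\lambda(W)^2/c_k$ for every $\omega$, and thus
\[
\E I_s(Ff_A)\le I_s(F)+\frac{\sup F^2}{S_A^2}\sum_{k\in A}c_k\lambda(W)^2
=I_s(F)+\frac{\lambda(W)^2\sup F^2}{S_A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auxthm}]
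Put $\gamma=\sup_{F\in\mathcal F}J(F)$. Lemma~\ref{mainlemma}, applied to
constant sequences, gives $\gamma\le|B|^s<\infty$. Also $\gamma>0$, since
$F=c_1\lambda(Q_1)^{-1}\chi_{wQ_1}$ belongs to $\mathcal F$ and has $J(F)=c_1$.

Let $\varepsilon\in(0,1)$ and pick $F_0\in\mathcal F$ with
$J(F_0)>(1-\varepsilon)\gamma$. We choose non-random integers
$0=n_0<n_1<\cdots$ so that the blocks $A_m=\{n_{m-1}+1,\ldots,n_m\}$ and the
functions $F_m=F_0f_{A_1}\cdots f_{A_m}\in\mathcal F$ satisfy
\begin{equation}\label{meaneq}
\E J(F_m)>(1-\varepsilon)\gamma\qquad\text{for all } m\ge0.
\end{equation}
Suppose that $n_0,\ldots,n_{m-1}$ have been chosen. The function $F_{m-1}$
depends only on the $\omega_k$ with $k\le n_{m-1}$, and it is bounded by a
non-random constant $L$. Applying Lemma~\ref{steplemma} with these $\omega_k$
fixed, and then averaging over them, we get
\[
\E J(F_m)\ge\E J(F_{m-1})-\lambda(W)^2L^2/S_{A_m}.
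\]
Since $S_{A_m}\to\infty$ as $n_m\to\infty$, the strict inequality
\eqref{meaneq} persists if $n_m$ is large enough.

The random variables $\gamma-J(F_m)$ are non-negative, so by \eqref{meaneq} and
Fatou's lemma their lower limit has mean at most $\varepsilon\gamma$. Markov's
inequality now gives
\[
\prob\Big\{\limsup_{m\to\infty}J(F_m)\le0\Big\}\le\varepsilon.
\]
The function $F_m$ vanishes outside the compact set
\[
K_m=\bigcap_{j=1}^m\ \bigcup_{k\in A_j}\omega_kQ_k,
\]
and $\bigcap_mK_m\subset\limsup_n\omega_nQ_n$ because the blocks are disjoint.
By Lemma~\ref{mainlemma}, the conclusion of the theorem holds outside an event
of probability at most $\varepsilon$. As $\varepsilon$ was arbitrary, it holds
almost surely.
\end{proof}

\section{Content and energy estimates for rectangles in $\heis$}
\label{geometrysection}

The two parts of Proposition~\ref{phiestimate} are proved in turn.

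\subsection{Upper bound for the content}
Let $R=\crect0r$. If $r_1\le r_2$ and $t\le2$, or if $r_1\ge r_2$ and $t\le3$,
then $\Phi^t(r)=\max(r_1,r_2)^t\gtrsim|R|^t$, and $R$ itself is the required
cover. In the two remaining cases,
\[
\Phi^t(r)=r_1^2r_2^2a^{t-4},\qquad\text{where}\quad a=r_1\wedge\frac{r_2^2}{r_1}.
\]
If $p\in R$ and $\|q\|\le a$, then the horizontal part of $pq$ has length at
most $r_1+a\le2r_1$, and its last coordinate has modulus at most
$r_2^2+a^2+2r_1a\le4r_2^2$. Thus $\cball pa\subset\crect0{2r}$ for all
$p\in R$.

Take a maximal set of points of $R$ with mutual distances greater than $a$. The
balls of radius $a/2$ around them are disjoint subsets of $\crect0{2r}$, which
has measure $32\pi r_1^2r_2^2$. So the number of points is
$\lesssim r_1^2r_2^2a^{-4}$. The balls of radius $a$ around them cover $R$, and
therefore $\hmeas^t_\infty(R)\lesssim r_1^2r_2^2a^{t-4}=\Phi^t(r)$. \qed

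\subsection{Upper bound for the energy}
Let $Q=Q(r)$, and fix $p=(x,y,z)\in Q$ and $a>0$. We claim that
\begin{equation}\label{fourbounds}
\lambda_Q\big(\cball pa\big)\le
128\min\Big(1,\ \frac{a^2}{r_2^2},\ \frac{a^3}{r_1^3},\
\frac{a^4}{r_1^2r_2^2}\Big).
\end{equation}
Under $\lambda_Q$, the coordinates $x',y',z'$ of a point $p'$ are independent
and uniform on intervals of lengths $r_1/4$, $r_1/4$ and $r_2^2$. If
$p'\in\cball pa$, then
\[
|x'-x|\le a,\qquad|y'-y|\le a,\qquad|z'-z-2(xy'-yx')|\le a^2.
\]
Each of the first two conditions has probability at most $8a/r_1$. Given $x'$
and $y'$, the third has probability at most $2a^2/r_2^2$. This yields the
second and fourth bounds in \eqref{fourbounds}. Given $x'$ and $z'$ instead,
the third condition confines $y'$ to an interval of length
$a^2/x\le4a^2/r_1$, so it has probability at most $16a^2/r_1^2$. Together with
the condition on $x'$, this yields the third bound. The first bound is trivial.

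By \eqref{fourbounds}, the inequality
\begin{equation}\label{frostman}
\lambda_Q\big(\cball pa\big)\le128\,a^t/\Phi^t(r)
\end{equation}
holds for $t=0,2,4$ when $r_1\le r_2$, and for $t=0,3,4$ when $r_1\ge r_2$.
Between consecutive values in these lists, the logarithm of the right side is
affine in $t$. Hence \eqref{frostman} holds for all $t\in[0,4]$. If $|Q|\le1$
and $0<s<t$, we conclude that
\[
\int\dheis(p,q)^{-s}\intd{\lambda_Q(q)}
\le\sum_{j=0}^\infty2^{(j+1)s}\lambda_Q\big(\cball p{2^{-j}}\big)
\lesssim\frac1{\Phi^t(r)}\sum_{j=0}^\infty2^{-j(t-s)}
\lesssim\frac1{\Phi^t(r)}.
\]
Integrating in $p$ with respect to $\lambda_Q$ finishes the proof. \qed

\section{Proof of Theorem~\ref{mainthm}}

Denote the right side of the formula by $t_0$. Suppose that
$\sum_n\Phi^t(r^{(n)})<\infty$, which forces $t>0$. By
Proposition~\ref{phiestimate}~i) and left invariance, for every $\omega$,
\[
\hmeas^t_\infty(E_{\underline r}(\omega))\lesssim
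\sum_{n\ge N}\Phi^t(r^{(n)})\longrightarrow0\qquad\text{as } N\to\infty.
\]
Together with $\dimh\heis=4$, this shows that
$\dimh E_{\underline r}(\omega)\le t_0$.

For the reverse inequality we may assume that $t_0>0$. Let $0<s<t<t_0$, so that
$\sum_n\Phi^t(r^{(n)})=\infty$. Choose $w\in W$ and $\delta\in(0,1/2]$ with
$\cball w{2\delta}\subset W$. Since $\underline r$ is bounded, there is
$\kappa\in(0,1]$ such that all the boxes $Q_n=Q(\kappa r^{(n)})$ lie in
$\cball0\delta$. Then $|Q_n|\le1$, and Proposition~\ref{phiestimate}~ii) gives
\[
I_s(\lambda_{Q_n})^{-1}\gtrsim\Phi^t(\kappa r^{(n)})=\kappa^t\Phi^t(r^{(n)}).
\]
Thus Theorem~\ref{auxthm} applies. As
$\omega_nQ_n\subset\crect{\omega_n}{r^{(n)}}$, it shows that
$\dimh E_{\underline r}(\omega)\ge s$ almost surely. Letting $s$ increase to
$t_0$ along a sequence completes the proof. \qed

\end{document}
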